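\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The H\"older threshold for hyperconvexity]{The H\"older threshold for hyperconvexity in complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

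\begin{abstract}
Pseudoconvex domains with Lipschitz boundary in $\PP^n$ are known to be hyperconvex.
We prove that this remains true when the boundary is H\"older continuous of every order less than one, and that no single order less than one suffices in all dimensions.
For each $\alpha<1$ and all large $n$, we construct a Stein domain in $\PP^n$ with $C^\alpha$ boundary which contains an entire curve and is not hyperconvex.
Its boundary is smooth and strictly pseudoconvex outside one elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subsetneq\PP^n$ be a locally pseudoconvex domain.
We look for a function $\rho$ such that
\begin{equation}\label{eqn:hyperconvex}
\begin{cases}
\rho \text{ is negative and plurisubharmonic} & \text{in } \Omega,\\
\rho(z)\to0 & \text{as } z\to\partial\Omega.
\end{cases}
\end{equation}
If there is one, $\Omega$ is called \emph{hyperconvex}.

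For bounded domains in $\C^n$, solvability of \eqref{eqn:hyperconvex} is a local property of the boundary \cite{KR}.
It holds for H\"older boundaries \cite{Chen} and even for continuous ones \cite{WY}.
The passage from local to global uses the function $|z|^2$, which has no counterpart on $\PP^n$, and Diederich and Ohsawa \cite{DO} showed that this passage can fail there.
The best positive result in $\PP^n$ that we know of is due to Harrington \cite{Har} and requires a Lipschitz boundary.
Our purpose is to find where, below the Lipschitz class, hyperconvexity is lost.

We prove that $\Omega$ is hyperconvex if its boundary is covered by $N$ graphs of class $C^\alpha$ with $\alpha^{2N}>1/2$ (Theorem \ref{thm:positive}).
In particular, this holds for log-Lipschitz boundaries and, more generally, for boundaries that are H\"older continuous of all orders less than one (Corollary \ref{cor:all}).
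Conversely, for every $\alpha<1$ and all large $n$, there is a pseudoconvex domain in $\PP^n$ with $C^\alpha$ boundary which is not hyperconvex (Theorem \ref{thm:negative}).
Thus a modulus of continuity of the form $t^{\alpha+o(1)}$ forces hyperconvexity in all projective spaces exactly when $\alpha=1$ (Corollary \ref{cor:modulus}).

Both proofs concern the logarithms of the distances to the boundary in the $N$ graph directions.
Each of these is plurisubharmonic on all of $\Omega$, and in its own chart it comes from a local barrier.
If their ratios are close to one, a power mean glues the barriers together.
In the example there are so many directions that the restriction imposed by any one barrier can be absorbed elsewhere.

Two limitations should be noted.
Graphs are taken in affine coordinates, which is a restriction in Theorem \ref{thm:positive} and an additional conclusion in Theorem \ref{thm:negative}.
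Also, the dimension of the example grows as $\alpha\to1$, and we do not determine the critical exponent of an individual $\PP^n$.

\subsection*{Organization of the paper}
Definitions and earlier results are collected in \S\ref{sec:setting}.
Local barriers are constructed in \S\ref{sec:local} and glued in \S\ref{sec:global}.
In \S\ref{sec:weights} we prepare an entire curve and a family of weights, from which the example is built in \S\ref{sec:example}.

\subsection*{Notation}
\begin{itemize}
\item ``psh'' means plurisubharmonic.
\item $\Lv f:=\sum f_{j\bar k}\,dz_j\,d\bar z_k$ is the Levi form of $f$. Inequalities involving $\Lv f$ and $|\partial f|^2$ are inequalities of Hermitian forms.
\item $\omega:=\Lv\log|\hat z|$ is the Fubini--Study form, where $\hat z\in\C^{n+1}\setminus\{0\}$ represents $z\in\PP^n$.
\end{itemize}
Positive constants $c$ and $C$ may change from line to line.

\section{Setting and related work}\label{sec:setting}

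\subsection{Boundaries and distances}
A \emph{graph box} for $\Omega$ is a set
\[
B=\{(z',z_n):|(z',\im z_n)|<a_1,\ |\re z_n|<a_2\},
\]
written in affine coordinates on the complement of a hyperplane, such that
\[
\Omega\cap B=\{z\in B:\re z_n>f(z',\im z_n)\}
\]
for a continuous function $f$ with $|f|<a_2$.
It is \emph{of class $C^\alpha$} if $f$ is $\alpha$-H\"older continuous.
We say that $\Omega$ has $C^\alpha$ boundary if such boxes cover $\partial\Omega$.
In a graph box we put $e=(0,\dots,0,1)$ and
\[
d(z)=\inf\{|\zeta|:\zeta\in\C,\ z+\zeta e\notin\Omega\}.
\]

By Takeuchi's theorem \cite{Tak}, a pseudoconvex domain $\Omega\subsetneq\PP^n$ is Stein.
The cone $\hat\Omega\subset\C^{n+1}\setminus\{0\}$ is a $\C^*$-bundle over $\Omega$, so it is Stein as well.
For $|\hat z|=|v|=1$, set
\[
\delta(z)=\dist(\hat z,\C^{n+1}\setminus\hat\Omega),\qquad
\delta_v(z)=\inf\{|\zeta|:\hat z+\zeta v\notin\hat\Omega\}.
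\]
Thus $\delta$ is the sine of the Fubini--Study distance to $\partial\Omega$.
Put $\lambda=1-\log\delta$ and $\lambda_v=1-\log\delta_v$.
The theorems of Oka and Hartogs, applied to $\hat\Omega$, give
\begin{equation}\label{eqn:oka}
\Lv\lambda\ge\omega,\qquad \Lv\lambda_v\ge\omega,\qquad \lambda_v\le\lambda
\end{equation}
whenever $\lambda_v\not\equiv-\infty$.
Suppose that $B$ is a graph box of class $C^\alpha$ and that $v$ represents the point at infinity of the lines parallel to $e$.
Then, for every $B'\Subset B$,
\begin{equation}\label{eqn:compare}
c\,d\le\delta_v\le C d\le C\delta^\alpha\quad\text{in }\Omega\cap B'.
\end{equation}
The last inequality follows from $d(z)\le\re z_n-f(z',\im z_n)$.

\subsection{Earlier results}
In $\C^n$, hyperconvexity was proved by Diederich and Forn{\ae}ss \cite{DF} for $C^2$ boundaries, by Kerzman and Rosay \cite{KR} for $C^1$ boundaries, and by Demailly \cite{Dem87} for Lipschitz boundaries.
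Avelin, Hed and Persson \cite{AHP} treated the log-Lipschitz case and Chen \cite{Chen} the H\"older case, for which Yu \cite{Yu} obtained a global logarithmic rate.
Continuous boundaries were treated recently by Wang and Yang \cite{WY}; see also Harz \cite{Harz} and \cite[Proposition 2.9]{NRS}.
Lemma \ref{lem:local} below is a quantitative form of this local result, and we claim no novelty for its qualitative content.

In $\PP^n$, Ohsawa and Sibony \cite{OS} treated $C^2$ boundaries and Harrington \cite{Har} Lipschitz boundaries.
They obtain the stronger conclusion that $-\rho$ is comparable to a power of $\delta$.
In the negative direction, Chen \cite[\S1]{Chen} points out, on the basis of \cite[Theorem 1.4]{DO} and its proof, that his theorem does not carry over to $\PP^n$.
The mere existence of a H\"older counterexample is therefore not claimed here.
The new point in Theorem \ref{thm:negative} is that the exponent can be arbitrarily close to one, with a boundary that is smooth outside a curve.
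A copy of $\C^*$ winding onto elliptic curves in the boundary already occurs in Ohsawa's Stein domain in a ruled surface \cite{Ohs}, and we use the same obstruction.

\section{Local barriers}\label{sec:local}

We need the following case of the local maximum principle for pseudoconcave sets (see S{\l}odkowski \cite{Slo}).

\begin{lemma}\label{lem:max}
Let $E\subset\C^2$ be closed with pseudoconvex complement, and let $D$ be a bidisc that meets $E$.
If $\psi$ is pluriharmonic near $E\cap\overline D$, then its maximum over $E\cap\overline D$ is attained on $\partial D$.
\end{lemma}

\begin{proof}
Otherwise $\psi+\epsilon|\cdot|^2$ attains its maximum at some $p\in E\cap D$ for small $\epsilon>0$.
Hence there is a holomorphic function $q$ near $p$ with $q(p)=0$ and $\re q\le-c|\cdot-p|^2$ on $E$.
Adding a small quadratic polynomial, we may assume that $q\not\equiv0$.
In a small ball about $p$, the curves $\{q=t\}$, $t>0$, avoid $E$.
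As $t\to0$ they approach $p$, while their boundaries stay away from $E$.
This contradicts the maximum principle for the psh function $-\log\dist(\cdot,E)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $B$ be a graph box for a pseudoconvex domain $\Omega$, and let $B'\Subset B$ be open.
For small $r>0$, the set $G=\{z\in\Omega\cap B':d(z)<r/4\}$ is open, $d$ is continuous on $G$, and there is a psh function $u$ on $G$ with
\[
2^{-1/2}d^{1/4}\le-u\le d^{1/4}.
\]
\end{lemma}

\begin{proof}
Choose $r$ so that $z+\zeta e\in B$ for $z\in B'$ and $|\zeta|\le2r$.
The function $d$ is lower semicontinuous because $\Omega$ is open.
It is upper semicontinuous at points of $G$, because a point of $B\setminus\Omega$ becomes an exterior point when it is moved slightly in the direction $-e$.

For $z\in G$, the compact set $K_z=\{|\zeta|\le r:z+\zeta e\notin\Omega\}$ does not meet $[0,\infty)$.
Using the principal branch, define
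\[
u(z)=\max_{\zeta\in K_z}\bigl(-\re(-\zeta)^{1/4}\bigr).
\]
This function is upper semicontinuous.
Since $2^{-1/2}|\zeta|^{1/4}\le\re(-\zeta)^{1/4}\le|\zeta|^{1/4}$, it has the stated bounds, and the maximum is not attained on $|\zeta|=r$.

Let $z(t)$, $|t|\le1$, be an affine disc in $G$, and let $h$ be a harmonic polynomial with $u(z(t))\le h(t)$ for $|t|=1$.
Apply Lemma \ref{lem:max} to
\[
E=\{(t,\zeta):z(t)+\zeta e\notin\Omega\},\qquad \psi=-\re(-\zeta)^{1/4}-h(t),
\]
and $D=\{|t|<1,\ |\zeta|<r\}$.
The maximum must be attained where $|t|=1$, so it is nonpositive.
Thus $u(z(t))\le h(t)$ for $|t|\le1$, and $u$ is psh.
\end{proof}

\section{Construction of bounded exhaustion functions}\label{sec:global}

\begin{theorem}\label{thm:positive}
Let $\Omega\subsetneq\PP^n$ be a pseudoconvex domain whose boundary is covered by $N$ graph boxes of class $C^\alpha$.
Let $\tau>0$ satisfy
\[
\alpha^{2N(1+\tau)}>\tfrac12 .
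\]
Then there is a psh function $\rho$ on $\Omega$ such that
\[
c\,(1-\log\delta)^{-\tau}\le-\rho\le C\,(1-\log\delta)^{-\tau}.
\]
In particular, $\Omega$ is hyperconvex if $\alpha^{2N}>1/2$.
\end{theorem}

\begin{proof}
Let $B_j$ be the boxes, and let $d_j$ and $v_j$ be as in \eqref{eqn:compare}.
Choose open sets $U_j\Subset B_j'\Subset B_j$ such that the $U_j$ cover $\partial\Omega$, and cutoff functions $\chi_j\in C_c^\infty(B_j')$ equal to $1$ on $U_j$.
We work in $\Omega'=\{\lambda>R_0\}$.
If $R_0$ is large, then $\Omega'\subset\bigcup_jU_j$, and the barrier $u_j$ of Lemma \ref{lem:local} is defined on $\Omega'\cap B_j'$.

Put $p=2N(1+\tau)$, and take $\alpha'<\alpha$ with $(\alpha')^p>1/2$.
Set
\[
\lambda_j=\max\{\lambda_{v_j},\alpha'\lambda\},\qquad w_j=-\log(-u_j),\qquad D_j=4w_j-\lambda_j .
\]
By \eqref{eqn:oka} and \eqref{eqn:compare}, we have $\alpha'\lambda\le\lambda_j\le\lambda$ and $\Lv\lambda_j\ge\alpha'\omega$.
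Moreover, on $\Omega'\cap B_j'$ both $\lambda_j$ and $4w_j$ differ from $-\log d_j$ by bounded functions, so $D_j$ is bounded.
For small $\epsilon>0$, define
\[
q_j=\lambda_j+\epsilon\chi_j^2e^{D_j},\qquad \rho=-\Bigl(\sum_jq_j^p\Bigr)^{-\tau/p}.
\]

We claim that $\rho$ is psh in $\Omega'$ if $R_0$ is large.
The claim is local, and we may assume that $\lambda_j$ and $u_j$ are smooth.
Indeed, $\lambda$ and $d_j$ are continuous, so local mollification preserves the bounds above up to arbitrarily small errors.
For small $\epsilon$, the function $\rho$ is increasing in each $\lambda_j$ and $u_j$, so the resulting approximations decrease to $\rho$.

First, we estimate $q_j$.
Since $u_j$ is psh, $\Lv w_j\ge|\partial w_j|^2$.
By the Cauchy--Schwarz inequality,
\[
\Lv(\chi_j^2e^{D_j})\ge\chi_j^2e^{D_j}\bigl(4|\partial w_j|^2+\tfrac12|\partial D_j|^2\bigr)-C\Lv\lambda_j-C\omega .
\]
Fix $\epsilon$ so small that $\Lv\lambda_j$ absorbs $\epsilon$ times the last two terms.
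On $U_j$ we have $\partial q_j=4\partial w_j+(\epsilon e^{D_j}-1)\partial D_j$. Hence
\begin{equation}\label{eqn:selfbounded}
\Lv q_j\ge0\ \text{ in }\Omega',\qquad \Lv q_j\ge c|\partial q_j|^2\ \text{ in }\Omega'\cap U_j .
\end{equation}

Next, put $m_j=q_j^p/\sum_iq_i^p$ and $t_j=\partial q_j/q_j$.
For large $R_0$, we have $m_j\ge1/(2N)$ for all $j$.
Differentiation gives
\[
\frac{\Lv\rho}{\tau|\rho|}=\sum_jm_j\Bigl(\frac{\Lv q_j}{q_j}+(p-1)|t_j|^2\Bigr)-(p+\tau)\Bigl|\sum_jm_jt_j\Bigr|^2 .
\]
Consider a point of $U_k$.
By \eqref{eqn:selfbounded}, the first sum is at least $\sum_jm_jb_j|t_j|^2$, where $b_k=cq_k$ and $b_j=p-1$ for $j\ne k$.
By the Cauchy--Schwarz inequality, $\Lv\rho\ge0$ as soon as $(p+\tau)\sum_jm_j/b_j\le1$.
This holds for large $R_0$, because
\[
(p+\tau)\sum_j\frac{m_j}{b_j}
\le\frac{(p+\tau)(1-\frac1{2N})}{p-1}+\frac{p+\tau}{cq_k}
=1-\frac{\tau}{2N(p-1)}+\frac{p+\tau}{cq_k}.
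\]

Finally, $-\rho$ is comparable to $\lambda^{-\tau}$ in $\Omega'$.
For small $\epsilon'>0$, the function $\max\{\rho,-\epsilon'\}$, extended by $-\epsilon'$ to the rest of $\Omega$, has the required properties.
\end{proof}

\begin{corollary}\label{cor:all}
Suppose that the boundary of a pseudoconvex domain $\Omega\subsetneq\PP^n$ is covered by graph boxes, each of which is of class $C^\alpha$ for all $\alpha<1$.
Then $\Omega$ is hyperconvex, and the conclusion of Theorem \ref{thm:positive} holds for every $\tau>0$.
\end{corollary}

\begin{proof}
Fix a finite subcover and let $\alpha\to1$.
\end{proof}

\section{Weights along an entire curve}\label{sec:weights}

The remaining construction is independent of \S\S\ref{sec:local}--\ref{sec:global}, and we reuse some letters.

\subsection{The curve}
Let $T=\C/(\Z+i\Z)$ and $\tilde T=\C/\Z\cong\C^*$.
Lifts of $x\in T$ to $\tilde T$ are denoted by $\tx$, and $h=\im\tx$.
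Let $\theta=(\theta_0,\theta_1,\theta_2)$ be a basis of the entire functions satisfying
\[
\theta(x+1)=\theta(x),\qquad\theta(x+i)=e^{3\pi-6\pi ix}\theta(x).
\]
It embeds $T$ as a smooth cubic $\{P=0\}\subset\PP^2$, and $|\theta(\tx)|$ is comparable to $e^{3\pi h^2}$.

Fix $m\ge2$.
Let $S$ be the total space of $\mathcal O(1)^{\oplus m}|_T$ with the Fubini--Study fiber norm.
We write its points as $(x,z)$.
The formula
\[
\sigma(\tx)=[\theta(\tx):(1,e^{2\pi i\tx},0,\dots,0)]
\]
defines a multivalued holomorphic section of $S$.
Its norm $|\sigma(\tx)|$ is comparable to $e^{-3\pi h^2}(1+e^{-2\pi h})$.
Put $b=2+\max|\sigma|$.

\begin{lemma}\label{lem:separation}
There is a constant $C_1$ such that $\varrho(h)=e^{-C_1(1+h^2)}$ satisfies $|\sigma(\tx)|\ge3\varrho(h)$ and $|\sigma(\tx)-\sigma(\tx')|\ge3\varrho(h)$ whenever $\tx\ne\tx'$ are lifts of the same point.
\end{lemma}

\begin{proof}
The first bound is clear. Let $h'=\im\tx'$.
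If $|h'|\ge C(1+|h|)$, then $|\sigma(\tx')|\le|\sigma(\tx)|/2$, and we are done.
Otherwise, consider the determinant formed by the first two components of $\sigma(\tx)$ and $\sigma(\tx')$.
Since $|h-h'|\ge1$, its norm is
\[
\frac{|e^{2\pi i\tx}-e^{2\pi i\tx'}|}{|\theta(\tx)||\theta(\tx')|}\ge e^{-C(1+h^2)}.
\]
It is also at most $b|\sigma(\tx)-\sigma(\tx')|$.
\end{proof}

The next function will keep the sheets of $\sigma$ apart.
For $A\ge1$ and $|z|\le b$, define
\[
u(x,z)=\sum_{\tx}a(h)L(\tx,z)^{1/2},
\]
where the sum is over the lifts of $x$, and
\[
a(h)=(A^2+h^2)^{-3/4},\qquad L(\tx,z)=A+\log\frac{4b^2}{|z-\sigma(\tx)|^2}\ge A .
\]
Let $D(x,z)$ be the distance from $z$ to the set consisting of $0$ and the points $\sigma(\tx)$.

\begin{lemma}\label{lem:u}
The function $u$ is lower semicontinuous, infinite where $D=0$, and smooth where $D>0$.
On the latter set:
\begin{enumerate}
\item[(i)] $u\le C(1+|\log D|)^{1/2}$, and the first and second derivatives of $u$ are $O(D^{-2})$;
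\item[(ii)] $\log(1/D)\le Cu^8$;
\item[(iii)] $\Lv u\le C_0A^{-1}u\,|dx|^2$, where $C_0$ is independent of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lower semicontinuity is clear, and $u(x,0)=\infty$ because $L(\tx,0)\ge ch^2$.
Smoothness and (i) hold because $a$ and its derivatives are summable over the lifts, and $\sigma$ has bounded derivatives.

For (ii), define $t\ge1$ by $e^{-t^2}=\min\{|z|,e^{-1}\}$.
The lifts with $|h|\ge Ct$ satisfy $|\sigma|\le|z|/2$ and $L\ge t^2$.
Summing over them gives $u\ge ct^{1/2}$.
These sheets and $0$ are at distance at least $e^{-t^2}/2$ from $z$.
For the other lifts, $a\ge ct^{-3/2}$, so $L\le Cu^2t^3\le Cu^8$.

For (iii), note that $\Lv L\le C|dx|^2$, since the fiber norm is Euclidean up to a smooth factor depending on $x$.
Completing a square, we obtain
\[
\frac{\Lv(aL^{1/2})}{aL^{1/2}}
=\frac{\Lv a}{a}+\re\frac{\partial a\,\overline{\partial L}}{aL}+\frac{\Lv L}{2L}-\frac{|\partial L|^2}{4L^2}
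\le\frac{\Lv a}{a}+\frac{|\partial a|^2}{a^2}+\frac{\Lv L}{2L}.
\]
The right-hand side is at most $C_0A^{-1}|dx|^2$.
\end{proof}

Let $\chi$ be a smooth cutoff function which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$.
For a large parameter $R$, define $\varphi\colon S\to[R,\infty]$ by
\begin{equation}\label{eqn:phi}
\frac1{\varphi(x,z)}=\sum_{\tx}\frac{\chi\bigl(|z-\sigma(\tx)|/\varrho(h)\bigr)}{R\cosh h}.
\end{equation}
By Lemma \ref{lem:separation}, at most one term is nonzero.
The function $\varphi$ is continuous with values in $[R,\infty]$, and it is smooth where it is finite.

\subsection{The weights}
Let $\eta>0$ be small, and put $r=\eta^3$.
In this subsection, constants are independent of $\eta$, $A$ and $R$.
Take a maximal $r$-separated set $x_1,\dots,x_N$ in $T$, so that $N\le C\eta^{-6}$.
The open discs $U_j$ with center $x_j$ and radius $r$ cover $T$.

Fix a smooth function $q$ on $T$ which equals $|x|^2$ near $0$ and is positive elsewhere.
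Put
\[
k_j(x)=\log\bigl(1+r^{-2}q(x-x_j)\bigr)-3 .
\]
Let $V_j$ be the disc with center $x_j$ and radius $\Lambda r$, where $\Lambda$ is a large absolute constant. Then
\begin{equation}\label{eqn:k}
\begin{gathered}
(k_j)_{x\bar x}\ge-C,\qquad-3\le k_j\le C\log(1/\eta),\\
k_j\le-2\ \text{ on }U_j,\qquad k_j\ge20\ \text{ outside }V_j .
\end{gathered}
\end{equation}
The doubled discs $2V_j$ have overlap bounded by an absolute constant.
Set $\nu=2\Lambda r$, and choose $a_j\in C_c^\infty(2V_j)$ with $0\le a_j\le1$ and $a_j=1-|x-x_j|^2/\nu^2$ on $V_j$.

We use the regularized minimum (compare \cite[Lemma I.5.18]{DemBook})
\[
M(t_0,\dots,t_N)=\int\min_i(t_i+\eta y_i)\prod_i\vartheta(y_i)\,dy,
\]
where $\vartheta$ is a smooth even probability density supported in $[-1,1]$.
It is smooth and nondecreasing, and
\[
\min_it_i-\eta\le M\le\min_it_i,\qquad0\le\partial_iM\le1,\qquad|\partial_i\partial_kM|\le C/\eta .
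\]
A variable which exceeds the minimum by more than $2\eta$ can be omitted, so the value $+\infty$ is allowed.
Fix also a smooth nonincreasing function $g$ with $g=1$ on $(-\infty,3]$ and $g=0$ on $[4,\infty]$.

The weights are functions of $(x,z)\in S$ and of independent variables $Y_1,\dots,Y_N$ in $(-\infty,\infty]$.
Put $Y_0=\log\varphi$ and $Y=M(Y_0,\dots,Y_N)$.
Where $Y<\infty$, set $g_j=g((Y_j-Y)/\eta)$ and
\[
X=e^Y,\qquad \Psi=X\exp\Bigl(-\eta^3\sum_{j=1}^Na_jg_j\Bigr),\qquad\Phi_j=\frac{\Psi}{1-\eta k_j}.
\]
Over $2V_j$, let $\varphi_j$ be defined by \eqref{eqn:phi} with $\cosh h$ replaced by its value at the lift of $x_j$ nearest to $\tx$. Put
\[
B_j=(1+8\eta)\exp M(\log\varphi_j,Y_1,\dots,Y_N).
\]

An index $i\in\{0,\dots,N\}$ is \emph{active} if $Y_i\le Y+4\eta$.
A point is \emph{admissible} if the following two conditions hold:
$x\in V_j$ for every active $j\ge1$; and, if $0$ is active, $|z-\sigma(\tx)|<\varrho(h)/2$ for some lift $\tx$.

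\begin{lemma}\label{lem:weights}
For small $\eta$, the following statements hold with a number $\beta$ such that $9\eta\le\beta\le C\eta\log(1/\eta)$.
\begin{enumerate}
\item[(i)] The weights $X,\Psi,\Phi_j,B_j$ are nondecreasing in $Y_1,\dots,Y_N$. Locally, they do not depend on the inactive variables.
\item[(ii)] We have
\begin{gather*}
X/2\le\Psi\le X,\qquad X/2\le\Phi_j\le(1+\beta)X,\\
(1+7\eta)X\le B_j\le(1+9\eta)X,\\
\Phi_j\le(1-\eta)X\ \text{ on }U_j,\qquad\Phi_j\ge(1+15\eta)X\ \text{ outside }V_j .
\end{gather*}
\item[(iii)] Near an admissible point, all weights are independent of $z$, and $B_j$ is also independent of $x$. At such a point,
\[
f_{x\bar x}\ge c_0f\quad\text{for } f=\Psi,\ \Psi^{1/10},\ \Phi_j,
\]
where $c_0>0$ is absolute. The same holds for $f=\Psi/X^2$ if $0$ is inactive.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=\log\Psi=Y-G$, where $G=\eta^3\sum a_jg_j$.
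With $g'_j=g'((Y_j-Y)/\eta)\le0$, we have, for $k\ge1$,
\[
\frac{\partial Z}{\partial Y_k}=\Bigl(1+\eta^2\sum_ja_jg_j'\Bigr)\partial_kM-\eta^2a_kg_k'\ge0
\]
by the bounded overlap.
An inactive variable exceeds the minimum by more than $3\eta$, and $\log\varphi_j$ differs from $\log\varphi$ by at most $2\Lambda\eta^3$.
This gives (i).
The same bound, the estimate $0\le G\le C\eta^3$, and \eqref{eqn:k} give (ii).

Near an admissible point, either $0$ is inactive, or $\varphi=R\cosh h$ and $\varphi_j$ is constant.
This proves the first assertion of (iii).
Since $|g'|^2\le Cg$, it also gives
\[
|Y_x|\le1,\quad|Y_{x\bar x}|\le C/\eta,\quad|(g_j)_x|^2\le Cg_j/\eta^2,\quad|(g_j)_{x\bar x}|\le C/\eta^2 .
\]
Only active indices contribute to $G$, and their number is bounded.
For them, $(a_j)_{x\bar x}=-\nu^{-2}$ and $|(a_j)_x|\le\nu^{-1}$.
With $\Sigma=\sum_jg_j$, we obtain
\[
-G_{x\bar x}\ge\frac{\eta^3\Sigma}{2\nu^2}-C\eta,\qquad|G_x|^2\le C\eta^6\Bigl(\frac{\Sigma}{\nu^2}+\frac1{\eta^2}\Bigr).
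\]
As $|Z_x|^2\ge\frac12|Y_x|^2-|G_x|^2$ and $\nu=2\Lambda\eta^3$, it follows that
\[
Z_{x\bar x}+\tfrac1{10}|Z_x|^2\ge Y_{x\bar x}+\tfrac1{20}|Y_x|^2+c\eta^{-3}\Sigma-C\eta .
\]
If some $g_j$ equals $1$, the right-hand side is at least $1$.
Otherwise $Y_j>Y+3\eta$ for all $j\ge1$, and hence $Y=\log(R\cosh h)$ nearby.
The right-hand side is then at least
\[
\frac1{4\cosh^2h}+\frac{\tanh^2h}{80}-C\eta .
\]
In both cases,
\begin{equation}\label{eqn:Z}
Z_{x\bar x}+\tfrac1{10}|Z_x|^2\ge\tfrac1{100}.
\end{equation}

This proves the claim for $\Psi$ and $\Psi^{1/10}$.
It also proves it for $\Psi/X^2$ when $0$ is inactive, since $X$ is then locally independent of $x$.
Finally, $K=-\log(1-\eta k_j)$ satisfies $K_{x\bar x}\ge|K_x|^2-C\eta$ by \eqref{eqn:k}. Therefore
\[
\frac{(\Phi_j)_{x\bar x}}{\Phi_j}=Z_{x\bar x}+K_{x\bar x}+|Z_x+K_x|^2\ge Z_{x\bar x}+\tfrac12|Z_x|^2-C\eta,
\]
and \eqref{eqn:Z} completes the proof.
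\end{proof}

\section{Construction of non-hyperconvex domains}\label{sec:example}

\begin{theorem}\label{thm:negative}
For every $\alpha\in(0,1)$ there is $n_0(\alpha)$ such that, for all $n\ge n_0(\alpha)$, there exist a Stein domain $\Omega\subset\PP^n$ and an elliptic curve $T\subset\partial\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $\Omega$ has $C^\alpha$ boundary.
\item[(ii)] $\partial\Omega\setminus T$ is smooth and strictly pseudoconvex.
\item[(iii)] There is a holomorphic map $\C^*\to\Omega$ whose image accumulates at every point of $T$.
\end{enumerate}
In particular, $\Omega$ is neither hyperconvex nor Kobayashi hyperbolic.
\end{theorem}

Fix $\eta$ so small that Lemma \ref{lem:weights} holds and $(1+3\beta)\alpha\le1$.
Fix $A$ with $C_0/A\le c_0/2$.
Put $n_0=N+4$, and write $n=2+m+N$ with $m\ge2$.
Points of $\PP^n$ are written $[y:z:\xi]$, with $y\in\C^3$, $z\in\C^m$ and $\xi\in\C^N$.
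The set $\{y\ne0\}$ is the total space of $\mathcal O(1)^{\oplus(m+N)}$ over $\PP^2$.
We regard $T$ as a subset of its zero section.

Take a thin closed tubular neighborhood $O$ of $T$ in $\PP^2$ with a smooth retraction $\pi\colon O\to T$.
Take also a smooth isometric bundle map $\Pi\colon\mathcal O(1)^{\oplus m}|_O\to S$ which covers $\pi$ and is the identity over $T$.
Functions on $T$ and $S$ are extended by composition with $\pi$ and $\Pi$.

Since the discs are small, there are linear forms $\ell_j(y)$ without zeros on $\pi^{-1}(\overline{2V_j})$.
Put $s_j=\xi_j/\ell_j(y)$.
Give the summand containing $\xi_j$ a smooth Hermitian norm such that $\|\xi_j\|=|s_j|$ over $\pi^{-1}(2V_j)$.
On the compact set
\[
\cU=\{y\in O,\ |z|\le b,\ \|\xi_j\|\le1/3\text{ for all }j\},
\]
we substitute $Y_j=\log\log(1/\|\xi_j\|)$ into the weights and put $\mu=e^{-X}$.
Then $X$ is continuous with values in $(0,\infty]$, it is infinite on $T$, and
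\begin{equation}\label{eqn:mu}
\|\xi_j\|\le\mu\quad\text{for all }j .
\end{equation}

Let $\psi$ be a smooth function on $\R$ with $0\le\psi''\le1$ which vanishes exactly on $(-\infty,0]$.
Then $(\psi')^2\le2\psi$, and $c\psi\le\psi'\le C$ on $\{\psi\le3\}$.
The function
\[
\Gamma(\zeta)=(\im\zeta)^2+\psi(-\re\zeta)
\]
vanishes on $[0,\infty)$ and satisfies $\Gamma_{\zeta\bar\zeta}\ge1/2$ and $|\Gamma_\zeta|^2\le\Gamma\le|\zeta|^2$.
Choose $m_j\in C_c^\infty(2V_j)$ with $0\le m_j\le2$ and $m_j=1+|x-x_j|^2$ on $V_j$.
Writing $|P|$ for the Fubini--Study norm of the cubic, define
\begin{align*}
E_0&=|P|^2e^{\Psi}, & E_j&=\|\xi_j\|^2e^{2\Phi_j},\\
W_j&=m_j\,\Gamma(s_je^{B_j}), & Q&=\psi(\Psi^{1/10}-u),\\
J&=\psi\bigl(\sqrt R\,\Psi X^{-2}-1\bigr), & H&=-\mu^\eta\Bigl(\frac{3N}\eta+\sum_jm_j\frac{\re s_j}\mu\Bigr).
\end{align*}
For a small $\epsilon\in(0,1)$, set
\[
F=\sum_{j=0}^NE_j+\sum_{j=1}^NW_j+Q+J+\epsilon|z|^2+H\quad\text{where }X<\infty,
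\]
and $F=\infty$ on the rest of $\cU\setminus T$.

The domain will be a component of a sublevel set of $F$.
Over $V_j$, the term $W_j$ keeps $s_j$ close to the positive real axis, and away from $V_j$ the term $E_j$ keeps it close to $0$.
The term $J$ bounds the domain, and $H$ makes it strictly monotone in $\re s_j$ over $U_j$.

Let $\cK=\{F\le2\}\subset\cU\setminus T$.
From now on, constants may depend on all fixed data, but not on $\epsilon$ or $R$.
The symbol $o(1)$ denotes a quantity which tends to zero uniformly on $\cK$ as $R\to\infty$.

\begin{lemma}\label{lem:K}
The function $F$ is continuous on $\cU\setminus T$ with values in $(-\infty,\infty]$, and smooth where it is finite.
For large $R$, the set $\cK\cup T$ is a compact subset of the interior of $\cU$.
On $\cK$, we have $X\ge c\sqrt R$ and $H=o(1)$, every other term of $F$ is at most $3$, and every point is admissible.
\end{lemma}

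\begin{proof}
Where $X<\infty$, the term $Q$ vanishes near the poles of $u$, so $F$ is smooth.
Consider a point of $\cU\setminus T$ with $X=\infty$. There $\xi=0$ and $\varphi=\infty$.
If $y\notin T$, then $E_0\to\infty$ as we approach this point.
If $y\in T$, then $z\ne0$ and $D>0$, so $Q\to\infty$.
This proves continuity, and hence compactness of $\cK\cup T$.

By \eqref{eqn:mu}, $|H|\le C\mu^\eta$. All other terms are nonnegative.
Thus $J\le C$ on $\cK$, which gives $X\ge c\sqrt R$.
Consequently $H=o(1)$, and the other terms are at most $3$.
It follows that $|P|$ and $\|\xi_j\|$ are $o(1)$, and that
\begin{equation}\label{eqn:ularge}
u\ge\Psi^{1/10}-C .
\end{equation}
Since $u$ is bounded on $\{|z|=b\}$, the set $\cK$ does not meet $\partial\cU$.

If $j\ge1$ is active, then
\begin{equation}\label{eqn:active}
\|\xi_j\|\ge\exp(-e^{4\eta}X)\ge\mu^{1+5\eta}.
\end{equation}
On the other hand, $E_j\le3$ and Lemma \ref{lem:weights} (ii) give
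\begin{equation}\label{eqn:cut}
\|\xi_j\|\le\sqrt3\,\mu^{1+15\eta}\quad\text{if }\pi(y)\notin V_j .
\end{equation}
Hence $\pi(y)\in V_j$ for active $j$.
Finally, suppose that $\varrho(h)/2\le|z-\sigma(\tx)|\le\varrho(h)$.
Then $D\ge\varrho(h)/2$, and $u\le C(1+|h|)$ by Lemma \ref{lem:u} (i).
By \eqref{eqn:ularge}, $X\le C(1+|h|)^{10}$, whereas $\varphi\ge R\cosh h$.
Thus $0$ is inactive for large $R$.
\end{proof}

We use finitely many holomorphic coordinate systems $(x,w,z,s)$.
Here $(x,w)$ are coordinates on $\PP^2$ with $T=\{w=0\}$, and $x$ restricts to a flat coordinate of $T$.
The coordinates $z$ and $s$ are linear on the fibers, and $s_j=\xi_j/\ell_j$ whenever the chart meets $\pi^{-1}(\overline{2V_j})$.
Put
\[
\cN=|dw|^2+\mu^{-2-10\eta}|ds|^2,\qquad\cG=|dx|^2+|dz|^2+\mu^{-\eta}\cN .
\]
A quantity is \emph{moderate} if it is $O(\mu^{-t})$ on $\cK$ for every $t>0$, uniformly in $R$.
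A function is \emph{tame} if its first and second derivatives are moderate after multiplication by $\mu^{1+5\eta}$ for each differentiation in $s$ or $\bar s$.

By admissibility and \eqref{eqn:active}, the weights are tame, and so are $\Psi^{1/10}$ and $\sqrt R\,\Psi X^{-2}$.
For active $j\ge1$, the function $Y_j$ depends locally only on $s_j$.
Hence, near a point of $\cK$, each $B_j$ depends only on $s$.

\begin{lemma}\label{lem:levi}
If $\epsilon$ is fixed sufficiently small and $R$ is then taken large, there is $c_1>0$, independent of $R$, such that
\[
\Lv F\ge c_1\cG\ \text{ on }\{1/2\le F\le2\},\qquad\Lv F\ge c_1\cG-C|dx|^2\ \text{ on }\cK .
\]
Moreover, $\Lv\Psi\ge c_0\Psi|dx|^2-o(1)\cG$ on $\cK$.
\end{lemma}

\begin{proof}
If $f$ is tame and locally independent of $z$, then
\[
\Lv f=f_{x\bar x}|dx|^2+o(1)\cG,
\]
because the remaining terms are bounded by a moderate multiple of $\mu^{\eta/2}\cG$.
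On $\cK$ we have $|w|\le C\mu^{1/4}$, since $E_0\le3$.
The first and second derivatives of $\Pi$ in $(x,z)$ differ from those of the identity by $O(|w|)$.
Lemma \ref{lem:weights} (iii) therefore gives
\begin{equation}\label{eqn:convex}
\Lv f\ge c_0f|dx|^2-o(1)\cG\quad\text{for }f=\Psi,\ \Psi^{1/10},\ \Phi_j .
\end{equation}
The same holds for $f=\sqrt R\,\Psi X^{-2}$ where $0$ is inactive.
We now estimate the terms of $F$ on $\cK$.

\smallskip
\emph{The terms $E_j$.}
Locally $E_j=|t|^2e^G$, where $t=w$ for $j=0$ and $t=s_j$ otherwise.
The function $G$ is $\Psi$ or $2\Phi_j$ plus a fixed smooth function of $(x,w)$.
It is tame, and $\Lv G\ge|dx|^2-o(1)\cG$ by \eqref{eqn:convex}.
We have
\[
\Lv E_j=e^G|dt+t\,\partial G|^2+E_j\Lv G .
\]
The first term is at least $\mu^\eta(\frac12e^G|dt|^2-E_j|\partial G|^2)$, and $\mu^\eta|\partial G|^2=o(1)\cG$. Thus
\[
\Lv E_j\ge E_j|dx|^2+\tfrac12\mu^\eta e^G|dt|^2-o(1)\cG .
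\]
The middle term is at least $\mu^{-\eta}|dw|^2$ if $j=0$.
It is at least $\mu^{-2-11\eta}|ds_j|^2$ if $j\ge1$ and $\pi(y)\notin V_j$.

\smallskip
\emph{The terms $W_j$.}
We may assume that $\pi(y)\in2V_j$. Put $\zeta=s_je^{B_j}$.
Over $V_j$ we have $\Gamma(\zeta)\le3$, and elsewhere $|\zeta|\le\sqrt3\,\mu^{6\eta}$ by \eqref{eqn:cut}.
Hence $|\im\zeta|$ and the positive part of $-\re\zeta$ are bounded.
Regard $\Gamma(se^B)$ as a function of independent variables $s$ and $B$. Then
\begin{equation}\label{eqn:GammaB}
\partial_B\Gamma(se^B)=2(\im\zeta)^2-(\re\zeta)\,\psi'(-\re\zeta)\ge0 .
\end{equation}
This derivative and $\partial_B^2\Gamma(se^B)$ are bounded, and $\partial_s\partial_B\Gamma(se^B)=O(e^B)$.
Since $B_j$ is tame and depends only on $s$, both $|\partial B_j|^2$ and $\Lv B_j$ are $o(1)\cG$.
The product and chain rules give
\[
\Lv W_j\ge\tfrac14m_je^{2B_j}|ds_j|^2-2\sqrt\Gamma\,e^{B_j}|ds_j||\partial m_j|+\Gamma\,\Lv m_j-o(1)\cG .
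\]
Over $V_j$, we have $1\le m_j\le2$, $(m_j)_{x\bar x}=1+o(1)$ and $|(m_j)_x|\le\Lambda r+o(1)$.
As $\Lambda r$ is small,
\[
\Lv W_j\ge\tfrac18e^{2B_j}|ds_j|^2+\tfrac14W_j|dx|^2-o(1)\cG,
\]
and the first term is at least $\mu^{-2-11\eta}|ds_j|^2$.
Outside $V_j$, we have $\Gamma=o(1)$ and $\sqrt\Gamma e^{B_j}\le\sqrt3\,\mu^{-1-3\eta}$.
Hence $\Lv W_j\ge\frac14W_j|dx|^2-o(1)\cG$ there.

\smallskip
\emph{The term $Q$.}
On its support, $u\le\Psi^{1/10}$.
By Lemma \ref{lem:u} (ii), $\log(1/D)\le CX^{4/5}$, so the first and second derivatives of $u$ are moderate.
Lemma \ref{lem:u} (iii) therefore remains valid after composition with $\Pi$, up to an error $o(1)\cG$.
By \eqref{eqn:convex} and the choice of $A$,
\[
\Lv(\Psi^{1/10}-u)\ge\tfrac12c_0\Psi^{1/10}|dx|^2-o(1)\cG .
\]
Since $\psi$ is convex and $c\psi\le\psi'\le C$, we get $\Lv Q\ge cQ|dx|^2-o(1)\cG$.

\smallskip
\emph{The remaining terms.}
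On the support of $J$, we have $\sqrt R\,\Psi X^{-2}\ge1$, so $X\le\sqrt R$ and $0$ is inactive.
As for $Q$, we get $\Lv J\ge cJ|dx|^2-o(1)\cG$.
By \eqref{eqn:mu} and the tameness of $X$, the derivatives of $H$ obey the tame bounds with an additional factor $\mu^\eta$.
Hence $\Lv H=o(1)\cG$.
Finally, $\Lv|z|^2\ge c|dz|^2-C|dx|^2-C|dw|^2$.

\smallskip
For each $j\ge1$, the form $\mu^{-2-11\eta}|ds_j|^2$ is supplied by $E_j$ or by $W_j$.
Adding the estimates, we obtain
\[
\Lv F\ge\mu^{-\eta}\cN+c\epsilon|dz|^2+(cF-C\epsilon)|dx|^2-o(1)\cG .
\]
Fix $\epsilon$ so that $C\epsilon\le c/4$ and $\epsilon b^2<1/2$.
The assertions follow for large $R$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $R$ be large, and let $\partial_e=\partial/\partial\re s_j$.
At points of $\cK$ with $\pi(y)\in U_j$ and $X>\sqrt R$,
\[
\partial_eX\le0,\qquad\partial_eF\le-\tfrac12\mu^{\eta-1},\qquad|\nabla F|\le\mu^{-1-2\beta}.
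\]
\end{lemma}

\begin{proof}
The weights depend on $s_j$ only through $Y_j$.
If $j$ is inactive, their $\partial_e$-derivatives vanish.
Suppose that $j$ is active.
Since $W_j\le3$, both $|\im s_j|$ and $-\re s_j$ are at most $C\mu^{1+7\eta}$.
By \eqref{eqn:active}, $\re s_j>0$, so $\partial_eY_j<0$.
In both cases, all weights have nonpositive $\partial_e$-derivative by Lemma \ref{lem:weights} (i).

Near the point, $J=0$.
The terms $E_i$, $Q$ and $W_i$ are nondecreasing functions of the weights, the last by \eqref{eqn:GammaB}.
So is $H$, because \eqref{eqn:mu} gives
\[
\frac{\partial H}{\partial X}=3N\mu^\eta-(1-\eta)\mu^{\eta-1}\sum_im_i\re s_i>0 .
\]
It remains to differentiate with the weights held fixed.
Then $W_j$ contributes at most $0$, and $H$ at most $-\mu^{\eta-1}$.
The term $E_j$ contributes at most $2|s_j|e^{2\Phi_j}\le2\mu^{2\eta-1}$.
This proves the second inequality.

The gradient of each term of $F$ is bounded by a moderate multiple of one of $\mu^{-1-5\eta}$, $e^{\Phi_i}$ and $e^{B_i}$.
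The third inequality now follows from Lemma \ref{lem:weights} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Fix a large $R$.
By Sard's theorem, $F$ has a regular value $\kappa\in(3/4,1)$.
Put $\Omega_0=\{F<\kappa\}$.
By Lemma \ref{lem:K}, this set is open in $\PP^n$, and $\partial\Omega_0\subset\{F=\kappa\}\cup T$.
By Lemma \ref{lem:levi}, its boundary is smooth and strictly pseudoconvex outside $T$.

First, we show that $\Omega_0$ is Stein.
Since $\Psi\to\infty$ at $T$, the function
\[
\Theta=\Psi-\log(\kappa-F)
\]
is an exhaustion of $\Omega_0$, and $\Lv\Theta\ge\Lv\Psi+\Lv F/(\kappa-F)$.
Where $F\ge1/2$, this form is positive by Lemma \ref{lem:levi}.
Where $F<1/2$, we have $1/2\le(\kappa-F)^{-1}\le4$, and hence
\[
\Lv\Theta\ge(c_0\Psi-4C)|dx|^2+(\tfrac12c_1-o(1))\cG>0 .
\]
Thus every component of $\Omega_0$ is Stein by Grauert's theorem \cite{Gra}.

Next, consider the holomorphic curve $\gamma\colon\tilde T\to\PP^n$ given by $z=\sigma(\tx)$ and $\xi=0$.
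On it, $X=R\cosh h$, and all of $E_j$, $W_j$, $Q$ and $J$ vanish.
Hence $F\le\epsilon b^2<\kappa$ on $\gamma$.
Let $\Omega$ be the component of $\Omega_0$ containing $\gamma$.
Since $\sigma\to0$ as $|h|\to\infty$, the curve accumulates at every point of $T$.
This proves (ii) and (iii).

We now prove (i) at a point $p_0\in T$, say $p_0\in U_j$.
Use affine coordinates on $\{\ell_j\ne0\}$ with origin $p_0$ and last coordinate $s_j$.
The vector field $\partial_e$ is then the constant field $e=(0,\dots,0,1)$.
In a small ball about $p_0$, we have $\pi(y)\in U_j$ and $X>\sqrt R$.
By Lemma \ref{lem:monotone}, at points of $\Omega_0$ in this ball, $F$ decreases in every direction $e+v$ with $|v|\le c\mu^{3\beta}$.
We claim that, for some $c'>0$,
\begin{equation}\label{eqn:cusp}
p+te+v\in\Omega_0\quad\text{if }\ \re s_j(v)=0\ \text{ and }\ |v|\le c't^{1+3\beta},
\end{equation}
whenever $p\in\Omega_0$ is near $p_0$ and $t>0$ is small.

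On at least one of the intervals $[0,t/4]$ and $[3t/4,t]$, all $t'$ satisfy $|\re s_j(p)+t'|\ge t/4$.
Move from $p$ for time $t$, with velocity $e+4v/t$ on that interval and with velocity $e$ at all other times.
On the distinguished interval, $\mu\ge t/4$ by \eqref{eqn:mu}.
If $c'$ is small, $F$ therefore decreases as long as the path stays in $\Omega_0$.
The function $X$ remains bounded, since it is at most $\log(4/t)$ on the distinguished interval and nonincreasing elsewhere.
So the path stays in a compact subset of $\Omega_0$, which proves \eqref{eqn:cusp}.

Write points as $(v,t)$, with $t=\re s_j$.
Since $p_0\in\overline{\Omega_0}\setminus\Omega_0$, it follows from \eqref{eqn:cusp} that $(v,t)\in\Omega_0$ and $(v,-t)\notin\Omega_0$ when $t>0$ is small and $|v|<c't^{1+3\beta}$.
Hence, in a suitable box about $p_0$, we have $\Omega_0=\{t>f(v)\}$.
Applying \eqref{eqn:cusp} again gives
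\[
|f(v)-f(v')|\le\bigl(|v-v'|/c'\bigr)^{1/(1+3\beta)} .
\]
The part of $\Omega_0$ in this box is connected and meets $\gamma$, so it belongs to $\Omega$.
As $\alpha\le1/(1+3\beta)$, this proves (i).

Finally, a negative psh function on $\Omega$ is constant along $\gamma$, because $\tilde T\cong\C^*$.
By (iii), it cannot tend to $0$ at $T$. Thus $\Omega$ is not hyperconvex.
It is not Kobayashi hyperbolic because $\gamma$ is nonconstant.
\end{proof}

\begin{corollary}\label{cor:modulus}
Let $\varpi$ be a modulus of continuity for which the limit
\[
\alpha_0=\lim_{t\to0}\frac{\log\varpi(t)}{\log t}\in[0,1]
\]
exists. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For every $n$, each pseudoconvex domain $\Omega\subsetneq\PP^n$ whose boundary is covered by graph boxes with modulus of continuity $O(\varpi)$ is hyperconvex.
\item[(ii)] $\alpha_0=1$.
\end{enumerate}
\end{corollary}

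\begin{proof}
If $\alpha_0=1$, apply Corollary \ref{cor:all}.
If $\alpha_0<1$, apply Theorem \ref{thm:negative} with $\alpha\in(\alpha_0,1)$.
\end{proof}

\begin{remark}
The proof gives $n_0(\alpha)=O\bigl((1-\alpha)^{-6}|\log(1-\alpha)|^6\bigr)$ as $\alpha\to1$.
Theorem \ref{thm:negative} also shows that the dependence on $N$ in Theorem \ref{thm:positive} cannot simply be dropped.
\end{remark}

\end{document}
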